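\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singular sets of entire area-minimizing graphs]{The singular sets of entire area-minimizing graphs in the subriemannian Heisenberg group $\hh^1$}
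\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular sets of the entire area-minimizing $t$-graphs in the subriemannian Heisenberg group $\hh^1$. Their projections to the $xy$-plane are exactly the trees that contain their endpoints and in which the arcs leaving each interior point have total curvature bounded by a constant less than $\pi$. The graphs with a given singular set are parametrized by monotone angle functions on the tree. Every finite polygonal tree whose paths turn less than $\pi$ is the singular set of an example of class $C^1$, and so is a compact set of Hausdorff dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Area-minimizing surfaces in the Heisenberg group $\hh^1$, whose study goes back to Garofalo and Nhieu \cite{gn}, need not be smooth. Much of their geometry is governed by the singular set, where the tangent plane is horizontal. In class $C^2$ this set is simple: by the work of Cheng, Hwang, Malchiodi and Yang \cite{chmy1} and of Ritor\'e and Rosales \cite{rr}, the singular set of an entire area-minimizing $t$-graph is a point or a horizontal line. In class $C^1$ it is known to be locally path-connected and to have zero area \cite{chmy2}.

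Minimal graphs of low regularity were found by Pauls \cite{pauls} and by Cheng, Hwang and Yang \cite{chy}. Ritor\'e \cite{ritore} then constructed locally Lipschitz entire area-minimizing $t$-graphs from a horizontal line, or from finitely many horizontal halflines with a common origin. From each point of this set he drew two horizontal halflines at angles $\pm\al$, with $\al$ continuous and monotone. Nicolussi Golo and Ritor\'e \cite{ngr} obtained cones from countably many halflines, and classified the area-minimizing cones of class $C^1$. Giovannardi, Pozuelo and Ritor\'e \cite{gpr} carried the construction over to sub-Finsler structures. In these three papers the prescribed set is a union of straight halflines through one point.

Here we find all the sets that can be prescribed. The singular set of an entire area-minimizing graph turns out to be a horizontal lift of its projection to the $xy$-plane, so we describe the projection. Write $\ka(\ga)$ for the total curvature of a planar arc $\ga$. Our main result, Theorem~\ref{th:main}, says that \emph{a set $S\subset\rr^2$ is the projected singular set of an entire area-minimizing $t$-graph if and only if}
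\begin{enumerate}
\item[(S1)] \emph{$S$ is nonempty and arcwise connected;}
\item[(S2)] \emph{if $p$ is an interior point of some arc in $S$, then}
\[
\sup\{\ka(\ga):\ga\subset S\text{ \emph{is an arc starting at} }p\}<\pi;
\]
\item[(S3)] \emph{an arc contained in $S$ except possibly for one endpoint is contained in $S$.}
\end{enumerate}
We call such sets \emph{admissible}. The graph is only assumed to be continuous, and $S$ is arbitrary. Condition (S2) forces $S$ to be a tree, and (S3) is automatic for closed sets. The theorem also describes all the graphs with a given singular set, and decides when there is only one. They are obtained by Ritor\'e's recipe from the angle functions $\al$ on $S$ that decrease at least as fast as the arcs of $S$ turn.

In section~\ref{sec:convex} we translate the problem into one about convex solutions $\vp$ of $|\nabla\vp|=1$, and we identify the singular set with the set of origins of the gradient lines of $\vp$. In section~\ref{sec:necessary} we show that this set is admissible. The converse occupies section~\ref{sec:prescribed}. The angle function is given there by an explicit formula, involving the largest total curvature ahead of and behind each point. For instance, a parabola is the singular set of exactly one graph up to vertical translations, while a circular arc longer than a semicircle is the singular set of none.

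Section~\ref{sec:c1} deals with graphs of class $C^1$. A finite tree whose arcs have total curvature bounded by a constant less than $\pi$ is the singular set of such a graph if and only if it is of class $C^2$ outside a closed set of zero length (Theorem~\ref{th:c1}). We also construct a $C^1$ example whose singular set has Hausdorff dimension two.

Several ingredients are borrowed. The passage by a rotation from a planar problem of linear growth to Beckmann's problem was used by G\'orny, Rybka and Sabra \cite{grs} for functions of least gradient. It leads here to the equation $\divv(m\nabla\vp)=2$, which appears in \cite{chmy2} for smooth graphs and describes a sandpile with a uniform source, see Cannarsa and Cardaliaguet \cite{cc}. The singular set is then a kind of cut locus. Cut loci on surfaces are known to be local trees, and the sectors of section~\ref{sec:necessary} are a standard tool in their study, see Shiohama and Tanaka \cite{st}. Miura and Tanaka \cite{mt} proved that a planar medial axis is, apart from isolated points, a countable union of delta-convex arcs. The points we add are the global bound $\pi$ and the fact that there is no other obstruction. Examples~\ref{ex:dense} and \ref{ex:dim} have counterparts for distance functions, due to Zamfirescu \cite{zam} and to Bishop and Hakobyan \cite{bh}.

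We consider only $t$-graphs. In the class $C^1$ we leave open the characterization for trees not covered by Theorem~\ref{th:c1}.

\section{Preliminaries}

Points of $\hh^1$ are written $(z,t)$, with $z=(x,y)\in\rr^2\equiv\mathbb{C}$, and $Jz:=(-y,x)$. As in \cite{ritore}, the horizontal distribution has the orthonormal basis
\[
X=\partial_x+y\,\partial_t,\qquad Y=\partial_y-x\,\partial_t,
\]
which we use to identify horizontal vectors with vectors of $\rr^2$. A Lipschitz curve $(z(s),t(s))$ is horizontal when $t'=-\ip{Jz,z'}$. The \emph{perimeter} $|\partial E|(\Omega)$ of a set $E$ in an open set $\Omega$ is the supremum of $\int_E\divv U$ over the horizontal fields $U\in C^1_c(\Omega)$ with $|U|\le1$. If it is locally finite, there is a horizontal unit normal $\nu_E$ such that $\int_E\divv U=\int\ip{U,\nu_E}\,d|\partial E|$, see \cite{fssc}. Such a set is \emph{area-minimizing} if $|\partial E|(\Omega)\le|\partial F|(\Omega)$ whenever $\Omega$ is bounded and $E\triangle F\Subset\Omega$.

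An \emph{entire $t$-graph} is the graph of a continuous function $u:\rr^2\to\rr$. It is area-minimizing if $E_u:=\{t<u(z)\}$ is. For a bounded measurable function $u$ on a disc $B$, the set $E_u$ has finite perimeter in $B\times\rr$ if and only if $u\in BV(B)$, and then \cite{scv}
\begin{equation}\label{eq:area}
|\partial E_u|(B\times\rr)=|Du+Jz\,dz|(B).
\end{equation}
If $u$ is Lipschitz, $\nu_{E_u}|\partial E_u|$ is the image of $-(\nabla u+Jz)\,dz$ under $z\mapsto(z,u(z))$.

The points where the graph has a horizontal tangent plane project onto
\[
S(u):=\{z: u\text{ is differentiable at }z\text{ and }\nabla u(z)+Jz=0\},
\]
which we also call the \emph{singular set}. By the chain rule, the part of the graph over a Lipschitz curve in $S(u)$ is horizontal.

An \emph{arc} is a homeomorphic image of $[0,1]$. The \emph{total curvature} $\ka(\ga)$ of a planar arc is the supremum, over the inscribed polygons, of the sum of the exterior angles. Adding vertices to a polygon does not decrease this sum. An arc with $\ka(\ga)<\infty$ is rectifiable, and we parametrize it by arc length. It has one-sided unit tangents everywhere, and $\ga'=e^{i\theta}$ for a function $\theta$ of bounded variation, with jumps of size at most $\pi$, such that $\ka(\ga|_{[s,s']})$ is the variation of $\theta$ on $(s,s')$. The jumps are the \emph{corners} of $\ga$. See \cite{sullivan} for these facts.

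We need one result from optimal transport. It combines Kantorovich duality with the description of the solutions of Beckmann's problem, see \cite[Chapters 3 and 4]{sa1} and \cite{sa2}.

\begin{theorem}\label{th:beckmann}
Let $\sigma$ be a compactly supported $\rr^2$-valued measure on $\rr^2$ whose divergence is a measure, with Jordan decomposition $\mu^+-\mu^-$. Assume that $\sigma$ has the least total variation among the compactly supported measures with this divergence. Then there are a positive measure $\Pi$ on $\rr^2\times\rr^2$, with marginals $\mu^+$ and $\mu^-$, and a $1$-Lipschitz function $\vp$ such that $\vp(w)-\vp(z)=|w-z|$ for $\Pi$-almost every $(z,w)$ and
\[
|\sigma|=\int\mathcal{H}^1|_{[z,w]}\,d\Pi(z,w),\qquad
\sigma=\int\frac{w-z}{|w-z|}\,\mathcal{H}^1|_{[z,w]}\,d\Pi(z,w).
\]
\end{theorem}

\section{Graphs associated to a convex function}\label{sec:convex}

Let $\vp:\rr^2\to\rr$ be $1$-Lipschitz. For a point $z$ and a unit vector $v$, the conditions
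\begin{equation}\label{eq:Theta}
\vp(z+rv)=\vp(z)+r\ \text{ for all }r\ge0,\qquad
\vp(w)\ge\vp(z)+\ip{v,w-z}\ \text{ for all }w
\end{equation}
are equivalent. The second follows from the first by letting $r\to\infty$ in $\vp(w)\ge\vp(z)+r-|z+rv-w|$, and the converse follows from the Lipschitz bound. Let $\Theta(z)\subset\sph^1$ be the set of such $v$. The set-valued map $\Theta$ has closed graph. We call $\vp$ a \emph{potential} if it is not affine and $\Theta(z)\ne\emptyset$ for every $z$. Thus the potentials are the non-affine convex solutions of $|\nabla\vp|=1$. For a potential we put
\[
\ell(z):=\sup\{|z-w|:\vp(z)-\vp(w)=|z-w|\},\qquad S_\vp:=\{\ell=0\}.
\]
For $r\ge0$, let $P_r(z)$ be the unique minimizer of $w\mapsto r\vp(w)+|w-z|^2/2$. It is the only point $w$ with $z-w\in r\,\partial\vp(w)$. It is continuous in $(r,z)$, and it is $1$-Lipschitz in $z$ because $\partial\vp$ is monotone.

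\begin{lemma}\label{lem:rays}
Let $\vp$ be a potential. Then
\begin{enumerate}
\item $\ell$ is locally bounded and upper semicontinuous;
\item the open halflines $\{p+rv:r>0\}$, with $p\in S_\vp$ and $v\in\Theta(p)$, form a partition of $\rr^2\setminus S_\vp$, and at $z=p+rv$ the function $\vp$ is differentiable, $\nabla\vp(z)=v$ and $\ell(z)=r$;
\item $P_r(z)\in S_\vp$ whenever $r\ge\ell(z)$.
\end{enumerate}
\end{lemma}

We refer to the halflines in (2) as \emph{rays}, and to $p$ as the \emph{origin} of the ray.

\begin{proof}
As $\vp$ is not affine, it has two different unit subgradients. Averaging the two support functions gives $\vp(w)\ge\ip{\xi,w}-c$ with $|\xi|<1$, so $\vp(w)+|w|\to\infty$ as $w\to\infty$. If $\vp(z)-\vp(w)=|z-w|$, then $\vp(w)+|w|\le\vp(z)+|z|$, so $w$ stays bounded when $z$ does. By compactness we get (1), and the supremum defining $\ell$ is attained.

Suppose that $\vp(z)-\vp(w)=|z-w|>0$, and let $v:=(z-w)/|z-w|$. Any $\xi\in\partial\vp(z)$ satisfies $|\xi|\le1$ and $\ip{\xi,z-w}\ge|z-w|$, so $\xi=v$. Hence $\vp$ is differentiable at $z$, $\Theta(z)=\{v\}$ and $v\in\Theta(w)$. So all such points $w$ lie on one halfline from $z$, and they fill a segment of length $\ell(z)$. Applying the same observation at $w$, we see that $w$ belongs to $S_\vp$ exactly when it is the far end of this segment. This proves (2).

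If $w=P_r(z)\notin S_\vp$, then $z=w+r\nabla\vp(w)$ and $\ell(z)=\ell(w)+r>r$. This proves (3).
\end{proof}

The map $\Phi_r(z):=z+r\nabla\vp(z)$ is defined almost everywhere. It satisfies $P_r\circ\Phi_r=\mathrm{id}$, $\ell\circ\Phi_r\ge r$ and $\nabla\vp\circ\Phi_r=\nabla\vp$. Since $P_r$ is $1$-Lipschitz, $|\Phi_r^{-1}(A)|\le|A\cap\{\ell\ge r\}|$ for every Borel set $A$. Therefore the formula
\begin{equation}\label{eq:m}
\int g\,m\,dz=2\int_{\rr^2}\int_0^\infty g(z+r\nabla\vp(z))\,dr\,dz
\end{equation}
defines a function $m$ with $0\le m\le2\ell$. Taking $g=\ip{\nabla\eta,\nabla\vp}$ with $\eta\in C^\infty_c(\rr^2)$, the inner integral equals $-\eta(z)$. Thus $\divv(m\nabla\vp)=2$, and the locally bounded field $J(m\nabla\vp-z)$ has zero curl. So there is a locally Lipschitz function $u_\vp$, unique up to a constant, such that
\begin{equation}\label{eq:u}
\nabla u_\vp+Jz=m\,J\nabla\vp\qquad\text{almost everywhere.}
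\end{equation}

\begin{proposition}\label{prop:graph}
Let $\vp$ be a potential and $u=u_\vp$. Then
\begin{enumerate}
\item the graph of $u$ is area-minimizing;
\item the part of the graph over each ray is a horizontal halfline;
\item $S(u)=S_\vp$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) we use a calibration. Let $\vp_\eps$ be a mollification of $\vp$. The horizontal field $U_\eps(z,t):=-J\nabla\vp_\eps(z)$ has zero divergence and $|U_\eps|\le1$. By \eqref{eq:u}, it converges to $\nu_E$ at $|\partial E|$-almost every point, where $E=E_u$. Let $E\triangle F\Subset\Omega$ with $|\partial F|(\Omega)<\infty$, and take $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near the closure of $E\triangle F$. Since $\divv(\eta U_\eps)$ vanishes on $E\triangle F$,
\[
\int\eta\,\ip{U_\eps,\nu_E}\,d|\partial E|=\int\eta\,\ip{U_\eps,\nu_F}\,d|\partial F|\le\int\eta\,d|\partial F|.
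\]
We let $\eps\to0$. The two perimeter measures agree where $\eta<1$, so (1) follows.

The preimage of a null set under $\Phi_r$ is null. So for almost every $z$, \eqref{eq:u} holds at $\Phi_r(z)$ for almost every $r$, and hence $u(\Phi_r(z))=u(z)-r\ip{Jz,\nabla\vp(z)}$ for all $r\ge0$. The gradient of a convex function is continuous on its domain, so this identity holds for all $z\notin S_\vp$. This is (2).

If $\ell(p)=0$, then $|\nabla u+Jz|\le2\ell$ and the upper semicontinuity of $\ell$ show that the Lipschitz constant of $u+\ip{Jp,\cdot}$ on the disc $B_\delta(p)$ tends to zero with $\delta$. Thus $p\in S(u)$.

Now let $\ell(q)=2a>0$ and $v=\nabla\vp(q)$. Take Cartesian coordinates $(s,\tau)$ centered at $q$ in which $v=(1,0)$, and normalize $\vp(q)=0$. For $s\ge-a$,
\[
s\le\vp(s,\tau)\le-2a+\sqrt{(s+2a)^2+\tau^2}\le s+\frac{\tau^2}{2a}.
\]
Comparing the values at $(s,\tau)$ and $(s,\tau\pm|\tau|)$, convexity gives $|\partial_\tau\vp|\le2|\tau|/a$ almost everywhere in $\{s\ge-a\}$. Also $\partial_s\vp\ge1/2$ almost everywhere near the segment $[-a,0]\times\{0\}$, on which $\Theta=\{v\}$. So for small $\delta$ and almost every $z\in[-a,0]\times[-\delta,\delta]$, the halfline $r\mapsto\Phi_r(z)$ meets $\{s=0\}$ at a point with $|\tau|\le5\delta$. It therefore has length at least $\delta$ in $B_{6\delta}(q)$, and \eqref{eq:m} yields $\int_{B_{6\delta}(q)}m\ge4a\delta^2$. Fix a nonnegative $\eta\in C_c^\infty(\rr^2)$ equal to $1$ on $B_6(0)$, and put $\eta_\delta(z):=\eta((z-q)/\delta)$. For small $\delta$,
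\[
\int\eta_\delta\,\ip{\nabla u+Jz,Jv}=\int\eta_\delta\,m\,\ip{\nabla\vp,v}\ge2a\delta^2 .
\]
If $q\in S(u)$, an integration by parts shows that the left side is $o(\delta^2)$. Hence $q\notin S(u)$.
\end{proof}

To find restrictions on the singular set we need to know that this construction misses no graph.

\begin{proposition}\label{prop:converse}
If the entire $t$-graph of $u$ is area-minimizing, then $u$ differs by a constant from $u_\vp$ for some potential $\vp$, which is unique up to an additive constant.
\end{proposition}

\begin{proof}
We have $u\in BV_{\mathrm{loc}}$, and the measure $\sigma:=-J(Du+Jz\,dz)$ satisfies $\divv\sigma=2$. Let $\sigma'$ be a compactly supported vector measure with zero divergence. Then $J\sigma'=D\psi$ for a compactly supported $\psi\in BV$. The truncations of $\psi$ converge to $\psi$ in the $BV$ norm, and adding one of them to $u$ changes $E_u$ only in a bounded set. By \eqref{eq:area},
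\begin{equation}\label{eq:min}
|\sigma|(B)\le|\sigma+\sigma'|(B)\qquad\text{for all large discs }B.
\end{equation}
Choose $\eta_k\in C_c^\infty(\rr^2)$ with $0\le\eta_k\le1$ and $\eta_k=1$ on $B_k:=B_k(0)$, and let $\sigma_k:=\eta_k\sigma$. Its divergence is a measure, equal to $2\,dz$ on $B_k$. If $\tilde\sigma$ has compact support and the same divergence, then \eqref{eq:min} with $\sigma'=\tilde\sigma-\sigma_k$ gives
\[
|\sigma|(B)\le|\tilde\sigma|(B)+\int_B(1-\eta_k)\,d|\sigma|,
\]
that is, $|\sigma_k|(\rr^2)\le|\tilde\sigma|(\rr^2)$. So Theorem~\ref{th:beckmann} applies to $\sigma_k$ and provides $\Pi_k$ and $\vp_k$. We may assume that $\vp_k(0)=0$ and, passing to a subsequence, that $\vp_k\to\vp$ locally uniformly.

Call a segment $[z,w]$ \emph{$k$-tight} if $\vp_k(w)-\vp_k(z)=|w-z|$. Disintegrate $\Pi_k$ with respect to its first marginal. For almost every $z$ and all $k>|z|$ we get a probability measure $\Pi_k^z$, concentrated on points $w\notin B_k$ for which $[z,w]$ is $k$-tight. As $k\to\infty$, every limit of directions of such segments belongs to $\Theta(z)$. So $\Theta(z)\neq\emptyset$ for almost every $z$, hence for all $z$. Moreover, if $\vp$ is differentiable at $z$, these directions converge to $\nabla\vp(z)$ uniformly in $w$. For a nonnegative $g\in C_c(\rr^2)$, Fatou's lemma gives
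\[
\int g\,d|\sigma|\ge2\int_{\rr^2}\int_0^\infty g(z+r\nabla\vp(z))\,dr\,dz .
\]
If $\vp$ were affine and $g\ne0$, the right side would be infinite. Therefore $\vp$ is a potential.

Let now $g\in C_c(\rr^2;\rr^2)$. There is $R$ such that, for large $k$, each $k$-tight segment meeting the support of $g$ starts in $B_R$. Otherwise, passing to the limit, we would find a point with $\ell=\infty$. So we may use dominated convergence in the formula for $\sigma_k$, and we obtain
\[
\int\ip{g,d\sigma}=2\int_{\rr^2}\int_0^\infty\ip{g(z+r\nabla\vp(z)),\nabla\vp(z)}\,dr\,dz=\int\ip{g,\nabla\vp}\,m\,dz.
\]
Thus $\sigma=m\nabla\vp\,dz$, and $u-u_\vp$ is constant.

Finally, $\sigma$ vanishes on no disc, because $\divv\sigma=2$. Two potentials giving the same $\sigma$ therefore have the same gradient on a dense set, and by continuity almost everywhere.
\end{proof}

\section{Restrictions on the singular set}\label{sec:necessary}

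Fix a potential $\vp$ and write $S=S_\vp$. Let $q\in S$. The complement of the union of $q$ and the rays with origin $q$ is a disjoint union of open \emph{sectors}, one for each component of $\sph^1\setminus\Theta(q)$. By Lemma~\ref{lem:rays}, $S\setminus\{q\}$ is contained in the union of the sectors.

For $p\ne q$, define $\al(q,p)\in[0,\pi]$ by
\[
\cos\al(q,p)=\frac{\vp(p)-\vp(q)}{|p-q|}.
\]
Then $\al(p,q)=\pi-\al(q,p)$, and $\al(q,p)>0$ if $p\in S$. The unit vectors making an angle less than $\al(q,p)$ with $p-q$ form an open arc of $\sph^1$, which is disjoint from $\Theta(q)$ by \eqref{eq:Theta}. If $p,p'\in S$ lie in different sectors at $q$, the two arcs obtained in this way lie in different components of $\sph^1\setminus\Theta(q)$. Hence
\begin{equation}\label{eq:caps}
\al(q,p)+\al(q,p')\le\angle(p-q,p'-q)\le\pi .
\end{equation}

\begin{lemma}\label{lem:sectors}
An interior point $q$ of an arc in $S$ divides it into two parts that lie in different sectors at $q$.
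\end{lemma}

\begin{proof}
Each part, with $q$ removed, is connected and so lies in one sector. Suppose that both lie in the same sector $W$. Take a circle centered at $q$ that meets both parts. Follow each part from $q$ until it first reaches the circle, and join the two points so obtained by an arc $I$ of the circle contained in $W$. This gives a Jordan curve through $q$. Choose points $z_n\to q$ inside it, and $v_n\in\Theta(z_n)$. The halfline from $z_n$ with direction $v_n$ meets the Jordan curve at a point where $\ell>0$, which must belong to $I$. In the limit we find a ray with origin $q$ that meets $I$. This is impossible, since $I\subset W$.
\end{proof}

Let $p_0,\dots,p_n$ be points taken in order along an arc in $S$. By Lemma~\ref{lem:sectors} and \eqref{eq:caps}, the exterior angle of the polygon $p_0\cdots p_n$ at $p_j$ is at most $\al(p_{j-1},p_j)-\al(p_j,p_{j+1})$. Summing,
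\begin{equation}\label{eq:polygon}
\ka(p_0\cdots p_n)\le\al(p_0,p_1)-\al(p_{n-1},p_n).
\end{equation}

\begin{proposition}\label{prop:admissible}
The set $S_\vp$ is admissible.
\end{proposition}

\begin{proof}
The set $S$ is nonempty by Lemma~\ref{lem:rays}. Given $p,q\in S$, let $R$ be an upper bound for $\ell$ on the segment joining them. The paths $r\mapsto P_r(p)$ and $r\mapsto P_r(q)$, $0\le r\le R$, and the image of the segment under $P_R$, are contained in $S$ by Lemma~\ref{lem:rays}(3). Together they join $p$ to $q$. A path contains an arc with the same endpoints, so (S1) holds.

Let $p$ be an interior point of an arc in $S$. By Lemma~\ref{lem:sectors}, $\Theta(p)$ contains two vectors, making an angle $d>0$. An open arc of $\sph^1$ avoiding both has length at most $2\pi-d$. So $\al(p,p_1)\le\pi-d/2$ for every $p_1\ne p$. By \eqref{eq:polygon}, every arc in $S$ starting at $p$ has total curvature at most $\pi-d/2$. This is (S2).

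Let $\ga:[0,1]\to\rr^2$ be an arc with $\ga([0,1))\subset S$, and suppose that $p:=\ga(1)\notin S$. Let $o$ be the origin of the ray through $p$. For $s$ close to $1$ we have $\ga(s)\ne o$. The path formed by $\ga((s,1])$ and the segment from $p$ to $o$ then avoids $\ga(s)$ and the rays with origin $\ga(s)$. By Lemma~\ref{lem:sectors}, the points $o$ and $\ga(0)$ lie in different sectors at $\ga(s)$, and \eqref{eq:caps} gives
\[
\al(\ga(s),o)+\al(\ga(s),\ga(0))\le\pi .
\]
Let $s\to1$. Since $\al(p,o)=\pi$, we get $\al(p,\ga(0))=0$, which contradicts $\ga(0)\in S$. This proves (S3).
\end{proof}

Inequality \eqref{eq:polygon} suggests a definition. An \emph{angle function} on an admissible set $S$ assigns to each arc $\ga:[0,L]\to S$ of finite total curvature a function $\al_\ga:(0,L)\to(0,\pi)$, defined up to null sets, in such a way that restricting $\ga$ restricts $\al_\ga$, reversing $\ga$ replaces $\al_\ga$ by $\pi-\al_\ga$, and
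\begin{equation}\label{eq:angle}
\al_\ga(s)-\al_\ga(s')\ge\ka(\ga|_{[s,s']})\qquad\text{for all $s<s'$ outside a null set.}
\end{equation}
One-sided limits of $\al_\ga$ are understood as essential limits.

\begin{lemma}\label{lem:angle}
The relation $(\vp\circ\ga)'=\cos\al_\ga$ defines an angle function on $S_\vp$. For almost every $s$ there are exactly two rays with origin $\ga(s)$, and they make angles $\pm\al_\ga(s)$ with $\ga'(s)$.
\end{lemma}

\begin{proof}
We consider only points $s$ where $\ga$ and $\vp\circ\ga$ are differentiable. There $\al_\ga(s)$ is the limit of $\al(\ga(s),\ga(s+\delta))$ and of $\al(\ga(s-\delta),\ga(s))$ as $\delta\to0^+$. Applying \eqref{eq:polygon} to polygons inscribed in $\ga|_{[s,s']}$ with short first and last sides, we get \eqref{eq:angle}. In the same way $\al_\ga(s)\ge\al(\ga(s),\ga(s'))>0$, and reversing $\ga$ gives $\al_\ga<\pi$. If $v\in\Theta(\ga(s))$, then $\vp\circ\ga-\ip{v,\ga}$ has a minimum at $s$, so $\ip{v,\ga'(s)}=\cos\al_\ga(s)$. There are two unit vectors with this property, and $\Theta(\ga(s))$ has at least two elements by Lemma~\ref{lem:sectors}.
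\end{proof}

\section{Examples with prescribed singular set}\label{sec:prescribed}

Let $S$ be an admissible set. Every arc in $S$ has total curvature at most $\pi$, since the first vertex of an inscribed polygon can be moved slightly into the interior of the arc.

Moreover, $S$ contains no Jordan curve. Indeed, take three non-collinear points $a,b,c$ on such a curve, and a point $d$ of the curve between $c$ and $a$. As $d\to a$, the total curvature of the polygon $abcd$ tends to $\pi$ plus the angle at $a$ of the triangle $abc$, which is impossible.

It follows that $S$ has empty interior and that two points $p,q\in S$ are joined by a unique arc in $S$. In this section we denote it by $[p,q]$. Any three points $o,p,q\in S$ have a \emph{center} $c$, which is the only point common to $[o,p]$, $[o,q]$ and $[p,q]$ and divides each of them into two of the arcs $[c,o]$, $[c,p]$, $[c,q]$.

We first produce angle functions. Let $\tk\ge\ka$ be a function on the unoriented arcs of $S$ that satisfies (S2) in place of $\ka$ and is superadditive: $\tk(\ga)\ge\tk(\ga_1)+\tk(\ga_2)$ when $\ga$ is divided into $\ga_1$ and $\ga_2$. The basic choice is $\tk=\ka$. For an arc $\ga:[0,L]\to S$ and $0<s<L$, let $K^+_\ga(s)$ be the supremum of $\tk$ over the arcs in $S$ that start at $\ga(s)$ and initially follow $\ga$ forwards. Define $K^-_\ga(s)$ in the same way, going backwards. Put
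\begin{equation}\label{eq:canonical}
\al_\ga:=\frac{\pi+K^+_\ga-K^-_\ga}{2}.
\end{equation}

\begin{lemma}\label{lem:canonical}
Formula \eqref{eq:canonical} defines an angle function on $S$, and $\al_\ga(s)-\al_\ga(s')\ge\tk(\ga|_{[s,s']})$ for $s<s'$.
\end{lemma}

\begin{proof}
By (S2) we have $0\le K^\pm_\ga<\pi$, so $0<\al_\ga<\pi$. The behavior under restriction and reversal is clear. An arc leaving $\ga(s')$ forwards can be prolonged by $\ga|_{[s,s']}$, and the result is an arc because $S$ contains no Jordan curve. This and the symmetric argument give
\begin{equation}\label{eq:K}
K^+_\ga(s)\ge\tk(\ga|_{[s,s']})+K^+_\ga(s'),\qquad K^-_\ga(s')\ge\tk(\ga|_{[s,s']})+K^-_\ga(s).
\end{equation}
Adding these inequalities finishes the proof.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $\al$ be an angle function on an admissible set $S$. Then there is a potential $\vp$, unique up to an additive constant, such that $S_\vp=S$ and the angle function of $\vp$ is $\al$.
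\end{proposition}

\begin{proof}
Fix $o\in S$ and let $\vp_0(p):=\int_{[o,p]}\cos\al$. Using the center of $o,p,q$, we see that $\vp_0(q)-\vp_0(p)=\int_{[p,q]}\cos\al$ for all $p,q\in S$. Define
\begin{equation}\label{eq:ext}
\vp(z):=\inf_{p\in S}\big(\vp_0(p)+|z-p|\big).
\end{equation}
By Lemma~\ref{lem:rays}(2), any potential with the required properties is given by \eqref{eq:ext} up to a constant. This proves uniqueness. We check that $\vp$ has these properties in four steps.

\emph{Step 1: behavior along arcs.} For an arc $\ga$ in $S$, write $\ga'=e^{i\theta}$ and $\theta^\pm:=\theta\pm\al_\ga$. By \eqref{eq:angle}, outside a null set $\theta^+$ is nonincreasing and $\theta^-$ is nondecreasing. So the intervals $(\theta^-(s),\theta^+(s))$ are nested and shrink as $s$ grows. For $v=e^{i\vartheta}$, let $f_v(p):=\vp_0(p)-\ip{v,p}$. The derivative
\begin{equation}\label{eq:derivative}
(f_v\circ\ga)'=\cos\al_\ga-\cos(\theta-\vartheta)
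\end{equation}
is negative exactly when $\vartheta\in(\theta^-,\theta^+)$ modulo $2\pi$. This has two consequences.
\begin{enumerate}
\item[(a)] The function $f_v\circ\ga$ is decreasing on an initial interval, possibly empty, and nondecreasing afterwards. Hence a sublevel set of $f_v$ containing $p$ and $q$ contains $[p,q]$.
\item[(b)] The function $f_v$ attains its minimum over $S$ at $p$ if and only if $\angle(v,\ga'(0^+))\ge\al_\ga(0^+)$ for every arc $\ga\subset S$ starting at $p$. If this inequality fails for $\ga$, the right derivative of $f_v\circ\ga$ at $0$ is negative.
\end{enumerate}

\emph{Step 2: a strict Lipschitz bound.} We claim that
\begin{equation}\label{eq:strict}
\vp_0(q)-\vp_0(p)<|q-p|\qquad\text{for distinct }p,q\in S.
\end{equation}
Along $[p,q]$, the nested closed intervals $[\theta^-(s),\theta^+(s)]$ have a common point $\vartheta$. Let $v=e^{i\vartheta}$. Then $\cos(\theta-\vartheta)\ge\cos\al$, and integration gives $\ip{v,q-p}\ge\vp_0(q)-\vp_0(p)$. If \eqref{eq:strict} fails, then $q-p$ is parallel to $v$, and $\vartheta$ is an endpoint of almost all the intervals. It is always the left endpoint or always the right one, since the intervals are nested and nondegenerate. But then $\ip{Jv,q-p}=\int\sin(\theta-\vartheta)=\pm\int\sin\al\ne0$, a contradiction. By \eqref{eq:strict}, $\vp$ is finite, $1$-Lipschitz and equal to $\vp_0$ on $S$.

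\emph{Step 3: the infimum in \eqref{eq:ext} is attained.} Fix $z$. The function
\[
G(p):=\vp_0(p)+|z-p|=\max_{v\in\sph^1}\big(f_v(p)+\ip{v,z}\big)
\]
is continuous on $S$. By (a), the nonempty set $S_n:=\{G\le\vp(z)+1/n\}$ contains the arc joining any two of its points. Let $p_n$ be the first point of $S_n$ on some arc from $o$ to $S_n$. For $q\in S_n$, the center of $o,p_n,q$ belongs to $[o,p_n]\cap S_n=\{p_n\}$, so $p_n\in[o,q]$. In particular, the arcs $[o,p_n]$ increase. Let $\ga$ parametrize their union by arc length.

Suppose that $\ga$ has infinite length. Since $\theta^\pm$ are monotone and $\theta^-<\theta^+$, the functions $\theta$ and $\al_\ga$ have limits at infinity, and the limit $\al_\infty$ of $\al_\ga$ is less than $\pi$. Then $G(\ga(s))/s\to1+\cos\al_\infty>0$, whereas $G(p_n)$ is bounded. So the length is finite, and $p_n$ converges to a point $p$. By (S3) we have $p\in S$, and $G(p)=\vp(z)$.

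\emph{Step 4: conclusion.} If $f_v$ attains its minimum over $S$ at $p$, then for every $w$
\[
\vp(w)\ge\inf_S f_v+\ip{v,w}=\vp(p)+\ip{v,w-p}.
\]
Together with \eqref{eq:Theta}, this shows that for $p\in S$
\begin{equation}\label{eq:criterion}
v\in\Theta(p)\iff f_v\text{ attains its minimum over $S$ at }p.
\end{equation}
Let $z\notin S$, let $p$ be a minimum point of $G$, and put $v:=(z-p)/|z-p|$. The difference $G(q)-f_v(q)=|z-q|+\ip{v,q}$ has zero gradient at $q=p$. By (b), $f_v$ attains its minimum at $p$. So $v\in\Theta(p)$, and therefore $v\in\Theta(z)$ and $\ell(z)>0$. As $\rr^2\setminus S$ is dense, $\Theta$ is nonempty everywhere.

Finally, let $p\in S$, and suppose that $\vp(p)-\vp(w)=|p-w|>0$ for some $w$. By Step 3 there is $q\in S$ with $\vp(w)=\vp(q)+|w-q|$. Then $\vp(p)-\vp(q)$ is positive and at least $|p-q|$, which contradicts \eqref{eq:strict}. Hence $\ell=0$ on $S$. In particular $\vp$ is not affine, so it is a potential, and $S_\vp=S$. Its angle function is $\al$ because $\vp=\vp_0$ on $S$.
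\end{proof}

\begin{theorem}\label{th:main}
A set $S\subset\rr^2$ is the singular set of an entire area-minimizing $t$-graph if and only if it satisfies \textup{(S1)}, \textup{(S2)} and \textup{(S3)}. In that case the following hold.
\begin{enumerate}
\item Up to vertical translations, the entire area-minimizing $t$-graphs with singular set $S$ correspond bijectively to the angle functions $\al$ on $S$. Each of them is locally Lipschitz, and is the union of a horizontal lift of $S$ and of horizontal halflines starting on it. Exactly two of these start at almost every point of each arc $\ga\subset S$, and they make angles $\pm\al_\ga$ with $\ga$.
\item The graph is unique up to vertical translations if and only if $K^+_\ga+K^-_\ga=\pi$ almost everywhere on every arc $\ga\subset S$, where $K^\pm_\ga$ are computed with $\tk=\ka$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Propositions~\ref{prop:converse}, \ref{prop:graph} and \ref{prop:admissible}. They are sufficient by Lemma~\ref{lem:canonical} with $\tk=\ka$ and Propositions~\ref{prop:realize} and \ref{prop:graph}. These results and Lemma~\ref{lem:angle} also give (1).

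To prove (2), let $\al$ be any angle function. By \eqref{eq:angle}, an arc leaving $\ga(s)$ forwards has total curvature at most $\al_\ga(s^+)$. Using also the reversed arc, we get
\[
K^+_\ga\le\al_\ga\le\pi-K^-_\ga\qquad\text{almost everywhere.}
\]
So $\al$ is determined if $K^+_\ga+K^-_\ga=\pi$ almost everywhere on every arc. Otherwise there are an arc $\ga$, a continuity point $s_0$ of the monotone functions $K^\pm_\ga$, and $\eps>0$, such that $K^+_\ga(s_0)+K^-_\ga(s_0)+\eps<\pi$. By \eqref{eq:K}, $\ga$ has no corner at $s_0$. Let $\tk:=\ka+\eps$ on the arcs that contain $\ga([s_0-\delta,s_0+\delta])$ for some $\delta>0$, and $\tk:=\ka$ on the others. This function is superadditive. It satisfies (S2), since on arcs of the first kind it is at most $K^+_\ga(s_0)+K^-_\ga(s_0)+\eps$. By Lemma~\ref{lem:canonical}, the angle function built from $\tk$ jumps at $s_0$, while the one built from $\ka$ is continuous there.
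\end{proof}

\begin{example}[Lines and halflines]
The angle functions on a line are all the nonincreasing functions with values in $(0,\pi)$. Let now $S$ consist of halflines $L_1,\dots,L_k$, $k\ge2$, with a common origin, in cyclic order and oriented outwards. An angle function is a family of nonincreasing functions $\al_i:L_i\to(0,\pi)$ such that $\al_i(0^+)+\al_{i+1}(0^+)$ is at most the opening of the wedge from $L_i$ to $L_{i+1}$. Continuous functions, with equality in every wedge, give the examples in \cite[\S\S 3, 4]{ritore}.
\end{example}

\begin{example}[Curves]
A properly embedded curve is a singular set if its total curvature is less than $\pi$, and is not if it exceeds $\pi$. Both cases occur at the value $\pi$: a semicircle is admissible, but a semicircle prolonged by a tangent segment is not. The parabola $2y=x^2-1$ is admissible and satisfies $K^++K^-=\pi$, so it is the singular set of just one graph up to vertical translations. The potential is $\vp=\max\{|z|,y+1\}$, and
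\[
u(x,y)=\begin{cases}
\frac13x^3-xy-x,&2y\ge x^2-1,\\[2pt]
-\frac16\zeta^3-\frac12\zeta,&2y\le x^2-1,
\end{cases}
\qquad\text{where }\zeta=\frac{x}{|z|-y}.
\]
\end{example}

\begin{example}[Dense singular sets]\label{ex:dense}
The potentials satisfying $\vp(x,y)\ge|x|$ form a closed subset of $C(\rr^2)$ for locally uniform convergence. Given $z$ and $\eps>0$, those with $\ell(z)<\eps$ form a relatively open set. This set is also dense. Indeed, take $v\in\Theta(z)$ and unit vectors $v'\ne v$ tending to $v$. The potentials $\max\{\vp,\vp(z)+\ip{v',\cdot-z}\}$ converge to $\vp$ and are not differentiable at $z$. By Baire's theorem, every countable set is contained in a singular set. If it is dense, the corresponding $u$ is of class $C^1$ on no open set, since otherwise $S(u)$ would have interior points.
\end{example}

\section{Examples of class $C^1$}\label{sec:c1}

The singular set of a $C^1$ graph is closed. So let $S$ be a closed admissible set and $\vp$ a potential with $S_\vp=S$. For $z\notin S$, denote by $p(z)$ the origin of the ray through $z$. If $z_n\to z$, every limit $p$ of $p(z_n)$ lies in $S$ and satisfies $\vp(z)-\vp(p)=|z-p|$, so $p=p(z)$. Thus $p(z)$ and $\ell(z)$ are continuous. Since $m\le2\ell$, we see from \eqref{eq:u} that $u_\vp$ is of class $C^1$ if and only if $m$ has a continuous representative on $\rr^2\setminus S$.

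An \emph{edge} of $S$ is a relatively open subset homeomorphic to an open interval. Let $\ga$ parametrize an edge by arc length, and define $\theta$, $\al$ and $\theta^\pm$ as before. By \eqref{eq:criterion} and property (b) above, the rays with origin $\ga(s)$ have the directions $e^{i\vartheta}$ with
\[
\vartheta\in[\theta^+(s^+),\theta^+(s^-)]\qquad\text{or}\qquad\vartheta\in[\theta^-(s^-),\theta^-(s^+)].
\]
We call them left and right rays, respectively. We describe the left ones, the others being symmetric. The pairs $(s,\vartheta)$ corresponding to left rays form the completed graph of the nonincreasing function $\theta^+$. We parametrize it by $\la:=s-\vartheta$. Then $s(\la)$ and $-\vartheta(\la)$ are nondecreasing Lipschitz functions with $s'+|\vartheta'|=1$. Put
\[
\Psi(\la,r):=\ga(s(\la))+re^{i\vartheta(\la)},\quad r>0,\qquad\qquad
\rho(\la):=\frac{s'\sin\al}{|\vartheta'|}\in[0,\infty].
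\]

\begin{lemma}\label{lem:density}
The left rays fill an open set, and at almost every point $\Psi(\la,r)$ of this set
\begin{equation}\label{eq:density}
m=\ell+\frac{\ell\rho}{\rho+\ell},
\end{equation}
where the fraction means $\ell$ if $\rho=\infty$. On the union of the rays with a given origin, \eqref{eq:density} holds almost everywhere with $\rho=0$.
\end{lemma}

\begin{proof}
The map $\Psi$ is locally Lipschitz, and it is injective because rays are disjoint. By invariance of domain it is a homeomorphism onto an open set. Its Jacobian is $s'\sin\al+r|\vartheta'|>0$ almost everywhere, so $\Psi$ and its inverse preserve null sets. Changing variables in \eqref{eq:m} gives
\[
m(\Psi(\la,r))=\frac{2\int_0^r(s'\sin\al+\tau|\vartheta'|)\,d\tau}{s'\sin\al+r|\vartheta'|}=r+\frac{r\rho}{\rho+r},
\]
and $r=\ell(\Psi(\la,r))$. The last assertion is the same computation in polar coordinates.
\end{proof}

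By a \emph{finite tree} we mean a nonempty closed arcwise connected set without Jordan curves that is the disjoint union of finitely many edges and finitely many points, its \emph{vertices}. The edges may be unbounded.

\begin{theorem}\label{th:c1}
Let $S\subset\rr^2$ be a finite tree whose arcs have total curvature at most $\ka_0<\pi$. Then $S$ is the singular set of an entire area-minimizing $t$-graph of class $C^1$ if and only if there is a closed set $N\subset S$ of zero length such that $S\setminus N$ is an embedded $C^2$ curve.
\end{theorem}

\begin{proof}
Suppose that $S=S(u_\vp)$ with $u_\vp$ of class $C^1$, and fix an edge. By \eqref{eq:density}, $\rho(\la)$ has a continuous representative with values in $[0,\infty]$. On the closed set $Z:=\{\rho=0\}$ we have $s'=0$ almost everywhere. As the map $s(\la)$ is proper, $s(Z)$ is a relatively closed null set. Over its complement, the identity $|\vartheta'|=s'\sin\al/\rho$ shows that $\theta^+$ is a locally Lipschitz function of $s$, with derivative $-\sin\al/\rho$. The same argument applies to $\theta^-$. Outside the two exceptional sets, $\al=(\theta^+-\theta^-)/2$ is therefore continuous. Then $\theta^\pm$ and $\theta$ are of class $C^1$ there, and $\ga$ is of class $C^2$. We let $N$ consist of the vertices and the exceptional points of all the edges.

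Conversely, let $N$ be given. We may assume that it contains the vertices. For $j\ge1$ choose a continuous function $h_j:S\to[0,1]$ that equals $1$ near $N$, vanishes at distance greater than $1/j$ from $N$, and has integral at most $2^{-j}$. Let $h:=\eps\sum_jh_j$, with $0<\eps<\pi-\ka_0$. This function is continuous on $S\setminus N$ and tends to infinity at each point of $N$. We apply Lemma~\ref{lem:canonical} with
\begin{equation}\label{eq:weight}
\tk(\ga):=\ka(\ga)+\int_\ga h,
\end{equation}
and let $\vp$ be the potential given by Proposition~\ref{prop:realize}.

No arc of $S$ branches off an edge. So along an edge both inequalities \eqref{eq:K} are equalities, unless $s$ or $s'$ is a corner. Hence $\al'=-|\theta'|-h$ outside $N$. There the functions $\theta^\pm$ are of class $C^1$, and $|(\theta^\pm)'|\ge h$. For $z\notin S$ with $p(z)\notin N$, let $\rho(z)$ be the value of $\sin\al/|(\theta^\pm)'|$ at $p(z)$, with the sign corresponding to the side of the ray through $z$. If $p(z)\in N$, let $\rho(z):=0$. Since $p(z)$ is continuous and
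\begin{equation}\label{eq:rho}
\rho\le\frac{\sin\al}{h}\qquad\text{outside }N,
\end{equation}
the function $\rho:\rr^2\setminus S\to[0,\infty]$ is continuous. As $N$ has zero length, $s'(\la)=0$ for almost every $\la$ with $\ga(s(\la))\in N$. By Lemma~\ref{lem:density}, applied to the edges and to the vertices, \eqref{eq:density} holds with this $\rho$ almost everywhere in $\rr^2\setminus S$. So $m$ is continuous and $u_\vp$ is of class $C^1$.
\end{proof}

\begin{example}[Polygonal trees]
Let $S$ be a finite tree made of segments and halflines. Shortening the first side of a path does not change its total curvature, and only finitely many values of the total curvature occur. So $S$ is a singular set if and only if every path in $S$ turns less than $\pi$ in total, and then the graph can be taken of class $C^1$. On the other hand, a convex arc with a dense set of corners and total curvature less than $\pi$ is the singular set of a locally Lipschitz area-minimizing entire graph, but of none of class $C^1$.
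\end{example}

\begin{example}[A singular set of dimension two]\label{ex:dim}
Let $b_n:=2^{-n}/(n+1)$ for $n\ge0$, and for $n\ge1$ let
\[
a_n:=b_{n-1}-b_n,\qquad d_n:=a_n-b_n=\frac{2^{1-n}}{n(n+1)}.
\]
Then $\sum_{k>n}a_k=b_n$, $a_n\le(n+1)d_n$ and $\sum_{k\ge n}d_k\le2d_n$. We draw a binary tree rooted at the origin. To each word $\omega\in\{-1,1\}^n$, $n\ge1$, corresponds a segment of \emph{level} $n$. It starts at the end of the segment of $(\omega_1,\dots,\omega_{n-1})$, or at the origin if $n=1$. Its direction angle is $\sum_{k\le n}\omega_ka_k$, and its length is a number $L_\omega\in[n^{-2},2n^{-2}]$. Each infinite word $\omega$ determines a limit point $p_\omega$. Let $S$ be the union of the segments and the limit points.

A path in the tree that runs away from the root has total curvature at most $b_1$. Up to orientation, any other path passes through two segments of some level $n$ with the same starting point. Its total curvature is at most $\pi-2a_n+2b_n=\pi-2d_n$. In both cases the tangent directions lie in an open halfcircle, so the path is injective. Hence $S$ is a homeomorphic image of the compactified binary tree. If the path starts on a segment of level $j$, then $n\le j$. So $S$ is compact and admissible.

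On each open segment of level $n$ choose a continuous function $h\ge n^2d_n/16$ that tends to infinity at both ends and has integral at most $d_n/4$. With $\tk$ as in \eqref{eq:weight}, the two bounds above become $1/2$ and $\pi-d_n$. So $\tk$ satisfies (S2). Let $\vp$ be the corresponding potential, and let $N$ consist of the vertices and the limit points. Orient the segments away from the root. Applying \eqref{eq:angle} across a vertex, we get $\al\le2a_n$ on the segments of level $n$. Define $\rho$ as in the proof of Theorem~\ref{th:c1}. By \eqref{eq:rho}, it tends to zero at the vertices and is at most $64/n$ at level $n$. So $\rho$ is continuous.

It remains to control the rays whose origin is a limit point. Let $p_\omega$ lie beyond a given segment of level $n$, and let $v\in\Theta(p_\omega)$. By \eqref{eq:criterion} and (a), $f_v$ is nonincreasing along the segment. By \eqref{eq:derivative}, $v$ makes an angle at most $2a_n$ with it. So all these rays lie in the convex wedge of half-opening $2a_n$ whose axis contains the segment and whose vertex is its starting point. Since $2^na_n\to0$, the rays with origin at limit points cover a null set. Therefore \eqref{eq:density} holds almost everywhere, and $u_\vp$ is of class $C^1$.

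Finally, choose the lengths $L_\omega$ independently and uniformly in their intervals. Let $\omega$ and $\tilde\omega$ be infinite words that first differ in position $n$. From level $n$ on, their segments deviate to opposite sides of the direction angle $\sum_{k<n}\omega_ka_k$, by angles in $[d_n,1]$. Hence $|p_\omega-p_{\tilde\omega}|\ge2n^{-2}\sin d_n\ge n^{-2}d_n$. Conditioning on all the lengths except $L_{(\omega_1,\dots,\omega_n)}$, we see that $|p_\omega-p_{\tilde\omega}|<r$ has probability at most $2n^2r$. So for $1<\beta<2$
\[
\mathbb{E}\,|p_\omega-p_{\tilde\omega}|^{-\beta}\le\frac{2\beta}{\beta-1}\,n^2(n^{-2}d_n)^{1-\beta}.
\]
Two independent uniform infinite words first differ in position $n$ with probability $2^{-n}$, and $\sum_n2^{-n}n^2(n^{-2}d_n)^{1-\beta}<\infty$. Thus, almost surely, the image of the uniform measure under $\omega\mapsto p_\omega$ has finite $\beta$-energy for all $\beta<2$. By the energy criterion \cite[Chapter 8]{mattila}, $S$ has Hausdorff dimension two. So the vanishing of the area of the singular set of a $C^1$ minimizer \cite[Theorem F]{chmy2} cannot be improved to a bound on its dimension, even for entire graphs.
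\end{example}

\end{document}
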